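\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dm}{\,\d\mm}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\cd}{{\rm CD}(K,\infty)}
\newcommand{\rcd}{{\rm RCD}(K,\infty)}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\bRic}{{\bf Ric}}
\renewcommand{\div}{{\rm div}}

\title{A spectral proof of the rigidity of the\\ 1-Bakry-\'Emery inequality on RCD spaces}
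\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{130mm}{\small
\textbf{Abstract}: We give a short proof of Han's theorem that an $\rcd$ space with $K>0$ splits off a Gaussian line when a non-constant function attains equality in the 1-Bakry-\'Emery inequality, including the description of all such functions. Analyticity extends the equality to all times, and the limit $t\to\infty$ produces an eigenfunction with eigenvalue $K$. The splitting is then built directly from the heat flow. No Harnack inequality, Lagrangian flow or earlier splitting theorem is used.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the rigidity theorem of Han \cite{Han} for the 1-Bakry-\'Emery inequality. The setting is the class of $\rcd$ spaces of Ambrosio-Gigli-Savar\'e \cite{AGS-M}, that is, the $\cd$ spaces of Lott-Villani \cite{LV} and Sturm \cite{Sturm} whose heat flow is linear. It contains the complete weighted Riemannian manifolds with Bakry-\'Emery Ricci curvature at least $K$, and it is stable under measured Gromov-Hausdorff limits.

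The interest of the theorem comes from functional inequalities. For $K>0$, the sharp Poincar\'e and logarithmic Sobolev inequalities have different extremal functions, but all of them are extremal for one gradient estimate. Its equality case therefore governs several rigidity problems at once (see \cite[\S 4]{Han}).

\subsection{The Bakry-\'Emery inequalities and their equality cases}

The heat flow $(P_t)$ of an $\rcd$ space satisfies the 1-Bakry-\'Emery inequality
\begin{equation}\label{be1}
|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|
\end{equation}
for every $f$ in the Sobolev space $\V$. Writing $\Gamma(f)=|\nabla f|^2$, Jensen's inequality gives the 2-Bakry-\'Emery inequality
\begin{equation}\label{be2}
\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f).
\end{equation}
The model is the line with the measure $\gamma=\sqrt{K/(2\pi)}\,e^{-Kr^2/2}\,\d r$. There, equality holds in \eqref{be2} only for affine functions, while it holds in \eqref{be1} for every monotone $f\in\V$. Han proved that this example accounts for all cases of equality. The remaining notation is recalled in \S\ref{sec:calculus}.

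\begin{theorem}[{\cite[Theorem 1.1]{Han}}]\label{main}
Let $\ms$ be an $\rcd$ probability space with $K>0$. For a non-constant $u\in{\rm D}(\Delta)$ with $\Delta u\in\V$ and $\int u\dm=0$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\Gamma_2(u;\varphi)=K\int\varphi\Gamma(u)\dm$ whenever $\varphi,\Delta\varphi\in L^\infty$;
\item[(2)] $\int(\Delta u)^2\dm=K\int\Gamma(u)\dm$;
\item[(3)] $-\Delta u=Ku$;
\item[(4)] $\int\Gamma(u)\dm=K\int u^2\dm$;
\item[(5)] $\Gamma(P_tu)=e^{-2Kt}P_t\Gamma(u)$ for some $t>0$.
\end{enumerate}
They imply:
\begin{enumerate}
\item[(a)] $|\nabla P_tu|=e^{-Kt}P_t|\nabla u|$ for all $t>0$;
\item[(b)] $\bRic(u,u)=K\Gamma(u)\,\mm$;
\item[(c)] $\Hess_u=0$ and $\Gamma(u)$ is a positive constant;
\item[(d)] the gradient flow of $u$ is a one-parameter semigroup of isometries.
\end{enumerate}
If a non-constant $f\in\V$ attains equality in \eqref{be1} at some time $t_0>0$, then:
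\begin{enumerate}
\item[(e)] for every $t>0$ we have $|\nabla P_tf|>0$ a.e., and $b:=\nabla P_tf/|\nabla P_tf|$ is independent of $t$;
\item[(f)] $\Delta\div(b)=-K\div(b)$, so $\div(b)$ attains equality in \eqref{be2};
\item[(g)] $\nabla\div(b)=-Kb$;
\item[(h)] $\ms$ is isomorphic to $(\R,|\cdot|,\gamma)\times(Y,\d_Y,\mm_Y)$, with the $L^2$-product distance and the product measure, for some $\rcd$ probability space $Y$;
\item[(i)] in these coordinates $f(r,y)=a+\int_0^rg(s)\,\d s$, with $a\in\R$ and $0\le g\in L^2(\gamma)$. If $f$ also attains equality in \eqref{be2}, then $P_tf(r,y)=a+ce^{-Kt}r$ for a constant $c>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have made explicit the normalization $\int u\dm=0$, which (3) and (4) require and which is assumed in \cite[\S 2.2]{Han}, and the additive constant in (i). The factor $e^{-Kt}$ in (i) is misprinted as $e^{Kt}$ in the arXiv version of \cite{Han}.
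\end{remark}

\subsection{Earlier work and the present proof}

The equality case of \eqref{be1} was first settled on ${\rm RCD}(0,N)$ spaces by Ambrosio-Bru\`e-Semola \cite{ABS}. For $K>0$, Han follows them in studying the fields $\nabla P_tf/|\nabla P_tf|$. He takes first variations of the equality and of its time derivative, uses a dimension-free Harnack inequality to justify them, and derives an evolution equation for the divergence of these fields. The outcome is an eigenfunction with eigenvalue $K$. The splitting is then quoted from Gigli-Ketterer-Kuwada-Ohta \cite{GKKO}, who extended a theorem of Cheng-Zhou \cite{CZ} by means of the regular Lagrangian flows of \cite{AT} and the strategy of Gigli \cite{G-S}. For related results on weighted manifolds and on the Wasserstein contraction, see Li \cite{Li}.

We replace both stages.

\emph{The eigenfunction is the projection of $f$ onto $\ker(\Delta+K)$.} The squared $L^2$-norms of the two sides of \eqref{be1} are analytic in $t$, so the equality persists for all times. Multiplying by $e^{Kt}$ and letting $t\to\infty$ shows that the gradient of this projection has constant length $\int|\nabla f|\dm>0$. The Cauchy-Schwarz inequality then aligns $\nabla f$ with it. This is Proposition \ref{prop:eigen}, which replaces the variational analysis of \cite[\S 3.1]{Han}.

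\emph{The splitting comes from independence.} Let $v$ be the normalized eigenfunction. Differentiation along $\nabla v$ lowers eigenvalues by $K$. It follows that $v$ and the functions that are constant in the direction $\nabla v$ are independent and together determine the point of $X$. Thus $X$ is a product as a measure space, compatibly with the heat flow. Since the heat flow determines which functions are 1-Lipschitz, the product is also metric. This is Proposition \ref{prop:split}, which reproves the main result of \cite{GKKO} in the case of one eigenfunction.

Some ingredients are borrowed. The passage from $t_0$ to earlier times appears in \cite{ABS,Han}, and \cite{ABS} also reaches all times on ${\rm RCD}(0,N)$ spaces. That $|\nabla v|$ is constant is shown in \cite{GKKO}. The Gaussian law of $v$ and its relation to the Ornstein-Uhlenbeck semigroup are known; see Bertrand-Fathi \cite{BF} and Chafa\"i-Fathi \cite{CF}. The lowering argument is the classical one for the harmonic oscillator. From Gigli \cite{G-S} we take the idea of commuting the heat flow with a directional derivative, the use of the Sobolev-to-Lipschitz property to improve maps defined almost everywhere, and the way curvature passes to a factor.

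\subsection{Plan of the paper}

Section \ref{sec:pre} lists the general facts on $\rcd$ spaces that we quote, and treats the equality in \eqref{be2}. Section \ref{sec:rigid} constructs the eigenfunction and the splitting, and completes the proof of Theorem \ref{main}. No result of \cite{Han}, \cite{ABS} or \cite{GKKO} is assumed.

\section{Heat flow under synthetic curvature bounds}\label{sec:pre}

\subsection{Calculus on metric measure spaces}\label{sec:calculus}

Throughout, $(X,\d)$ is complete and separable and $\mm$ is a Borel probability measure with full support. The energy of $f\in L^2$ is
\[
\E(f)=\inf\Big\{\liminf_n\int\lip(f_n)^2\dm:\ f_n\text{ bounded Lipschitz},\ f_n\to f\text{ in }L^2\Big\},
\]
where $\lip$ denotes the local Lipschitz constant. On $\V=\{\E<\infty\}$ it equals $\int|\nabla f|^2\dm$, where $|\nabla f|$ is the minimal weak upper gradient. The space is $\cd$ if any two measures $\mu_0,\mu_1\in\mathcal P_2(X)$ of finite relative entropy are joined by a $W_2$-geodesic with
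\begin{equation}\label{cd}
\Ent_\mm(\mu_t)\le(1-t)\Ent_\mm(\mu_0)+t\,\Ent_\mm(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
It is $\rcd$ if, in addition, $\E$ is a quadratic form.

In that case $\E$ is a strongly local Dirichlet form with carr\'e du champ $\Gamma(f,h)=\langle\nabla f,\nabla h\rangle$, and the usual chain and Leibniz rules hold \cite{AGS-M,G-N}. Its generator is $\Delta=\div\nabla$. The semigroup $P_t=e^{t\Delta}$ is self-adjoint, preserves positivity and mass, and contracts every $L^p$. For $K>0$ the measure $\mm$ has finite second moment \cite[Theorem 4.26]{Sturm}, so Lipschitz functions belong to $\V$ and satisfy $|\nabla f|\le\lip(f)$.

With $\Hess$ the Hessian of \cite{G-N} and ${\bf\Delta}$ the measure-valued Laplacian, we write, as in \cite{Han},
\begin{align*}
\Gamma_2(u;\varphi)&=\tfrac12\int\Gamma(u)\Delta\varphi\dm-\int\Gamma(u,\Delta u)\varphi\dm,\\
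\bRic(u,u)&=\tfrac12{\bf\Delta}\Gamma(u)-\big(\Gamma(u,\Delta u)+\|\Hess_u\|_{\rm HS}^2\big)\mm,
\end{align*}
the latter for Lipschitz $u\in{\rm D}(\Delta)$ with $\Delta u\in\V$.

\begin{proposition}[Known facts]\label{facts}
On $\rcd$ probability spaces with $K>0$ the following hold.
\begin{enumerate}
\item[(A)] {\rm\cite{Savare}} Inequality \eqref{be1} holds for all $f\in\V$ and $t\ge0$.
\item[(B)] {\rm\cite[Corollary 2.3]{AGS-B}} For $t>0$,
\[
\frac{e^{2Kt}-1}{K}\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2\le\frac{1-e^{-2Kt}}{K}\,P_t\Gamma(f),
\]
with $f\in L^2$ in the first inequality and $f\in\V$ in the second.
\item[(C)] {\rm\cite[Theorem 6.2]{AGS-M}} If $f\in\V$ and $|\nabla f|\le L$, then $f$ has an $L$-Lipschitz representative.
\item[(D)] {\rm\cite[Proposition 6.7]{GMS}} The spectrum of $-\Delta$ is discrete.
\item[(E)] {\rm\cite[\S 6.4]{AGS-M}, \cite[\S 5.1]{AGS-B}} The product of two such spaces is $\rcd$, and its heat flow is the tensor product of the two heat flows. If $f$ is a Sobolev function on the product, then almost every slice of $f$ is Sobolev, and $|\nabla f|^2$ is the sum of the squared gradients of the two slices.
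\item[(F)] {\rm\cite[Corollary 3.3.9]{G-N}} For $u\in{\rm D}(\Delta)$,
\[
\int\|\Hess_u\|_{\rm HS}^2\dm\le\int\big((\Delta u)^2-K\Gamma(u)\big)\dm.
\]
\end{enumerate}
\end{proposition}

Fact (F) is needed only for assertions (b) and (c), which mention the Hessian.

From now on $\ms$ is $\rcd$ with $K>0$. Let $\Pi_\lambda$ be the orthogonal projection of $L^2$ onto $\ker(\Delta+\lambda)$. By (C), $\ker\Delta$ consists of the constants. Integrating \eqref{be1} for a non-constant eigenfunction shows that every non-zero eigenvalue is at least $K$. In particular $P_th\to\int h\dm$ in $L^2$ as $t\to\infty$, for every $h\in L^2$.

The line $(\R,|\cdot|,\gamma)$ is $\rcd$. Its Laplacian is $\psi''-Kr\psi'$, and its heat flow is
\begin{equation}\label{mehler}
T_t\psi(r)=\int\psi\big(e^{-Kt}r+\sqrt{1-e^{-2Kt}}\,s\big)\,\d\gamma(s).
\end{equation}

The next lemma expresses the Lipschitz condition through the heat flow alone.

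\begin{lemma}\label{lem:lip}
A function $f\in L^2$ has a 1-Lipschitz representative if and only if
\[
P_t(f^2)-(P_tf)^2\le\frac{1-e^{-2Kt}}K\qquad\text{a.e., for every }t>0.
\]
\end{lemma}

\begin{proof}
Necessity is the second inequality in (B). Conversely, the first one gives $|\nabla P_tf|\le e^{-Kt}\le 1$, so $P_tf$ has a 1-Lipschitz representative by (C). Along some sequence $t\to0$ these converge to $f$ a.e. Hence $f$ is 1-Lipschitz on a set of full measure, and it extends from there to $X$.
\end{proof}

\subsection{Extremal functions of the 2-Bakry-\'Emery inequality}

\begin{lemma}\label{lem:two}
Statements (1)--(5) of Theorem \ref{main} are equivalent, and they imply (a)--(c). The implication (5) $\Rightarrow$ (3) holds for every $u\in\V$ with $\int u\dm=0$.
\end{lemma}

\begin{proof}
Put $a_\lambda=\|\Pi_\lambda u\|_{L^2}^2$, so that $a_\lambda=0$ for $\lambda<K$. Statements (2), (4) and the integral of (5) read, respectively,
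\[
\sum_\lambda\lambda(\lambda-K)a_\lambda=0,\qquad\sum_\lambda(\lambda-K)a_\lambda=0,\qquad\sum_\lambda\lambda(e^{-2Kt}-e^{-2\lambda t})a_\lambda=0.
\]
Each of these says that $a_\lambda=0$ for $\lambda>K$, which is (3). Also, (1) with $\varphi=1$ is (2).

Now assume (3). Then $P_tu=e^{-Kt}u$, and \eqref{be1} becomes $|\nabla u|\le P_t|\nabla u|$. The two sides have the same integral, so they are equal. Letting $t\to\infty$ shows that $|\nabla u|$ is constant, and the constant is positive because $u$ is not constant. This gives (5) and (a). Since $\Gamma(u,\Delta u)=-K\Gamma(u)$ and $\int\Delta\varphi\dm=0$, it also gives (1). Finally, (F) and (2) give $\Hess_u=0$, which proves (c), and (b) follows from the definition of $\bRic$.
\end{proof}

\section{Rigidity for the 1-Bakry-\'Emery inequality}\label{sec:rigid}

\subsection{From an extremal function to an eigenfunction}

\begin{proposition}\label{prop:eigen}
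Let $f\in\V$ be non-constant and attain equality in \eqref{be1} at a time $t_0>0$. Then it attains equality at all times. Moreover, with $c=\int|\nabla f|\dm>0$, the function $v=c^{-1}\Pi_Kf$ satisfies
\begin{equation}\label{v}
-\Delta v=Kv,\qquad|\nabla v|=1,
\end{equation}
and
\begin{equation}\label{aligned}
\nabla P_tf=|\nabla P_tf|\,\nabla v\qquad\text{for all }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1}: \emph{Equality holds at all times.}
By \eqref{be1} and the semigroup property, $t\mapsto e^{Kt}\int|\nabla P_tf|\dm$ is non-increasing. It equals $c$ at $0$ and at $t_0$, hence on $[0,t_0]$. For such $t$ the two sides of \eqref{be1} have the same integral, so they coincide. Squaring and integrating,
\[
\sum_\lambda\lambda e^{-2\lambda t}\|\Pi_\lambda f\|_{L^2}^2=\sum_\lambda e^{-2(\lambda+K)t}\big\|\Pi_\lambda|\nabla f|\big\|_{L^2}^2,\qquad0\le t\le t_0.
\]
Both series converge uniformly on $\{{\rm Re}\,t\ge0\}$, so they are holomorphic on $\{{\rm Re}\,t>0\}$ and agree for all $t>0$. Thus the two sides of \eqref{be1}, which are non-negative and ordered, always have the same $L^2$-norm. Therefore
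\begin{equation}\label{alltimes}
e^{Kt}|\nabla P_tf|=P_t|\nabla f|\qquad\text{for all }t\ge0.
\end{equation}

{\bf Step 2}: \emph{The limit $t\to\infty$.}
There is no eigenvalue in $(0,K)$, so
\[
\E\big(e^{Kt}P_tf-\Pi_Kf\big)=\sum_{\lambda>K}\lambda e^{-2(\lambda-K)t}\|\Pi_\lambda f\|_{L^2}^2\longrightarrow0.
\]
Hence the left side of \eqref{alltimes} tends to $|\nabla\Pi_Kf|$ in $L^2$, while the right side tends to $c$. This proves \eqref{v}.

{\bf Step 3}: \emph{The direction of the gradient.}
We have $\Pi_KP_tf=ce^{-Kt}v$ and $\E(v)=1$. Together with \eqref{alltimes}, this gives
\[
\int\langle\nabla P_tf,\nabla v\rangle\dm=ce^{-Kt}=\int|\nabla P_tf|\dm.
\]
So the pointwise inequality $\langle\nabla P_tf,\nabla v\rangle\le|\nabla P_tf|$ is an equality a.e. As $|\nabla v|=1$, this is \eqref{aligned}.
\end{proof}

\subsection{From an eigenfunction to a splitting}

In this subsection $v$ is any function satisfying \eqref{v}, identified with its 1-Lipschitz representative. Set
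\[
Df=\Gamma(v,f)\quad(f\in\V),\qquad\cN=\{g\in\V\cap L^\infty:Dg=0\}.
\]
Then $|Df|\le|\nabla f|$, and $\cN$ is an algebra containing the constants. Let $C_b^\infty$ be the space of bounded smooth functions on $\R$ all of whose derivatives are bounded.

\begin{lemma}\label{lem:products}
For $\psi\in C_b^\infty$, $g\in\cN$ and $t>0$ we have $P_tg\in\cN$ and
\begin{align}
P_t\big(\psi(v)g\big)&=(T_t\psi)(v)\,P_tg,\label{factor}\\
\int\psi(v)g\dm&=\int\psi\,\d\gamma\int g\dm.\label{indep}
\end{align}
The products $\psi(v)g$ span a dense subspace of $L^2$.
\end{lemma}

\begin{proof}
{\bf Step 1}: \emph{Commutation.}
The quadratic map $f\mapsto e^{-2Kt}P_t\Gamma(f)-\Gamma(P_tf)$ is non-negative a.e.\ by \eqref{be2}, and it vanishes at $v$. Its polarization therefore vanishes at $(v,f)$ for every $f\in\V$. Since $P_tv=e^{-Kt}v$, this means
\begin{equation}\label{comm}
DP_tf=e^{-Kt}P_tDf.
\end{equation}
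In particular $P_t\cN\subset\cN$.

{\bf Step 2}: \emph{Factorization.}
Put $\psi_t=T_t\psi$, $g_t=P_tg$ and $w_t=\psi_t(v)g_t$. The functions $\psi_t,\psi_t',\psi_t''$ and $g_t$ are bounded uniformly in $t$, and $v\in L^2$. So for $t>0$ the curve $w_t$ is differentiable in $L^2$ and lies in ${\rm D}(\Delta)$. By \eqref{v} and the chain and Leibniz rules,
\[
\Delta w_t=\big(\psi_t''(v)-Kv\psi_t'(v)\big)g_t+\psi_t(v)\Delta g_t+2\psi_t'(v)Dg_t=\partial_tw_t,
\]
because $Dg_t=0$. Since $w_t\to\psi(v)g$ in $L^2$ as $t\to0$, uniqueness for the heat equation gives \eqref{factor}. Integrating \eqref{factor} and letting $t\to\infty$ gives \eqref{indep}.

{\bf Step 3}: \emph{Density.}
Let $M$ be the closed span of the products. By approximation it contains $\psi(v)g$ for all $\psi\in L^2(\gamma)$ and $g\in\cN$. By \eqref{factor}, $M$ is invariant under $P_t$, and hence so is $M^\perp$. Suppose that $M^\perp\neq\{0\}$. By (D) we can choose an eigenfunction $0\ne\phi\in M^\perp$ whose eigenvalue $\lambda$ is the least possible.

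Apply the identity $\int Dh\dm=K\int vh\dm$ to $h=\phi_n\psi(v)g$, where $\phi_n$ is the truncation of $\phi$ at $\pm n$, $\psi\in C_b^\infty$ and $g\in\cN$. Letting $n\to\infty$,
\[
\int(D\phi)\,\psi(v)g\dm=\int\phi\,\big(Kv\psi(v)-\psi'(v)\big)g\dm=0.
\]
So $D\phi\in M^\perp$. But \eqref{comm} gives $P_tD\phi=e^{-(\lambda-K)t}D\phi$, so the minimality of $\lambda$ forces $D\phi=0$. Then $\phi_n\in\cN$ for all $n$, and $\phi\in M$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
There are an $\rcd$ probability space $(Y,\d_Y,\mm_Y)$ and a measure-preserving isometry of $X$ onto $(\R,|\cdot|,\gamma)\times(Y,\d_Y,\mm_Y)$ whose first component is $v$.
\end{proposition}

\begin{proof}
We construct the map $G:\R\times X\to X$ that moves a point $x$ to the level $v=r$ and leaves the functions of $\cN$ unchanged. The space $\R\times X$ carries the product distance and the measure $\gamma\otimes\mm$. By (E) it is $\rcd$, with heat flow $\tilde P_t=T_t\otimes P_t$.

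\medskip
{\bf Step 1}: \emph{The map $G$, almost everywhere.}
Choose Borel functions $g_1,g_2,\dots\in\cN$ that are $L^2$-dense in $\cN$, and let $\bg=(g_i)_i:X\to\R^{\mathbb N}$. The $g_i$ are bounded, and polynomials in them belong to $\cN$. So \eqref{indep} and the Stone-Weierstrass theorem give
\begin{equation}\label{law}
(v,\bg)_\sharp\mm=\gamma\otimes\bg_\sharp\mm.
\end{equation}
By the density in Lemma \ref{lem:products}, every bounded Borel function on $X$ agrees a.e.\ with a Borel function of $(v,\bg)$. Apply this to a Borel isomorphism of the Polish space $X$ onto a Borel subset of $[0,1]$. We obtain a Borel map $H:\R\times\R^{\mathbb N}\to X$ with
\[
H(v(x),\bg(x))=x\qquad\text{for a.e. }x.
\]
Thus $H$ pushes the measure \eqref{law} forward to $\mm$, and $(v,\bg)\circ H$ is the identity a.e.\ for that measure.

Define $G(r,x)=H(r,\bg(x))$. The map $(r,x)\mapsto(r,\bg(x))$ also has the law \eqref{law}. Hence $G_\sharp(\gamma\otimes\mm)=\mm$, and
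\begin{equation}\label{G1}
v(G(r,x))=r,\qquad\bg(G(r,x))=\bg(x)\qquad\text{a.e.}
\end{equation}
The second identity and the definition of $G$ give
\begin{equation}\label{G2}
G(s,G(r,x))=G(s,x)\qquad\text{for a.e. }(s,r,x).
\end{equation}
Because $G$ preserves the measure, these identities are unaffected if $G$ is changed on a null set.

\medskip
{\bf Step 2}: \emph{$G$ is 1-Lipschitz.}
By \eqref{G1} and the density of the $g_i$, we have $(\psi(v)g)\circ G=\psi\otimes g$ for $\psi\in C_b^\infty$ and $g\in\cN$. So \eqref{factor} says that
\[
\tilde P_t(f\circ G)=(P_tf)\circ G
\]
when $f=\psi(v)g$. By linearity and density this holds for all $f\in L^1(\mm)$. Apply it to $f$ and to $f^2$, and use Lemma \ref{lem:lip} on both $X$ and $\R\times X$. For $f\in L^2(\mm)$ we find:
\begin{equation}\label{transfer}
f\text{ has a 1-Lipschitz representative}\iff f\circ G\text{ has one.}
\end{equation}
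Take $f=\d(\cdot,z)$, with $z$ ranging over a countable dense set. Since
\[
\d(G(p),G(q))=\sup_z|\d(G(p),z)-\d(G(q),z)|,
\]
the map $G$ is 1-Lipschitz on a set of full measure. That set is dense and $X$ is complete, so after a change on a null set $G$ is 1-Lipschitz on $\R\times X$.

By continuity, \eqref{G2} and the identity $v(G(r,x))=r$ now hold everywhere. Taking $s=r$ in \eqref{G2} shows that
\begin{equation}\label{G3}
G(v(z),z)=z
\end{equation}
for $z$ in the image of $G$. The image is dense because $\mm$ has full support, so \eqref{G3} holds for all $z\in X$.

\medskip
{\bf Step 3}: \emph{The isometry.}
Let $Y=v^{-1}(0)$, a closed subset of $X$, with the restricted distance $\d_Y$. Put $\pi=G(0,\cdot):X\to Y$ and $\mm_Y=\pi_\sharp\mm$. By \eqref{G2},
\[
G(r,\pi(x))=G(r,x),\qquad\pi(G(r,x))=\pi(x),
\]
and by \eqref{G3}, $\pi$ is the identity on $Y$. It follows that the restriction $G:\R\times Y\to X$ is a 1-Lipschitz bijection with inverse $(v,\pi)$, and that it sends $\gamma\otimes\mm_Y$ to $\mm$.

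It remains to see that $(v,\pi)$ is 1-Lipschitz. Fix $x'\in X$, and let $h=\d(\pi(\cdot),\pi(x'))$, a 1-Lipschitz function on $X$. If $\alpha^2+\beta^2=1$, then
\[
(\alpha v+\beta h)(G(r,x))=\alpha r+\beta h(x)
\]
is 1-Lipschitz on $\R\times X$. By \eqref{transfer}, the continuous function $\alpha v+\beta h$ is 1-Lipschitz on $X$. Thus
\[
\alpha\big(v(x)-v(x')\big)+\beta\,\d(\pi(x),\pi(x'))\le\d(x,x').
\]
Maximizing over $(\alpha,\beta)$ gives $|v(x)-v(x')|^2+\d(\pi(x),\pi(x'))^2\le\d(x,x')^2$, as required. We now identify $X$ with $\R\times Y$.

\medskip
{\bf Step 4}: \emph{$Y$ is $\rcd$.}
Let $\mu_0,\mu_1\in\mathcal P_2(Y)$ have finite entropy. The lifts $\gamma\otimes\mu_i$ have the same entropies and the same $W_2$-distance as the $\mu_i$. Join them by a geodesic satisfying \eqref{cd}, and push it forward by $\pi$. This increases neither distances nor, by Jensen's inequality, entropies. The result is a geodesic from $\mu_0$ to $\mu_1$ satisfying \eqref{cd} on $Y$.

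Finally, the energy of $Y$ is quadratic because $\E_Y(h)=\E(h\circ\pi)$ for $h\in L^2(\mm_Y)$. The inequality $\ge$ follows by composing Lipschitz approximations of $h$ with $\pi$. For $\le$, let bounded Lipschitz functions $f_n$ converge to $h\circ\pi$ in $L^2$. Their averages $h_n=\int f_n(r,\cdot)\,\d\gamma(r)$ are bounded and Lipschitz, and converge to $h$ in $L^2$. By the inequalities of Fatou and Jensen, $\lip(h_n)^2\le\int\lip(f_n)^2(r,\cdot)\,\d\gamma(r)$. Integrating over $Y$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{lem:two} gives the equivalences and (a)--(c).

\medskip
{\bf Part 1}: \emph{Assertion (d).}
Let $C>0$ be the constant value of $|\nabla u|$. Proposition \ref{prop:split}, applied to $v=u/C$, gives coordinates in which $u(r,y)=Cr$. A locally absolutely continuous curve $x_t=(r_t,y_t)$ is a gradient curve of $u$ when
\[
u(x_0)-u(x_t)=\frac12\int_0^t\big(|\dot x_s|^2+\lip(u)^2(x_s)\big)\,\d s\qquad\text{for all }t\geq0.
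\]
Since $\lip(u)=C$, this reads $\int_0^t\big((\dot r_s+C)^2+|\dot y_s|^2\big)\,\d s=0$. So the gradient flow is unique and is given by the isometries $F_t(r,y)=(r-Ct,y)$. By (E), this is also the flow of the vector field $-\nabla u=-C\partial_r$.

\medskip
{\bf Part 2}: \emph{Assertions (e)--(i).}
Let $v$ and $c$ be given by Proposition \ref{prop:eigen}. Proposition \ref{prop:split} proves (h), with $v(r,y)=r$. By (E) and polarization,
\[
|\nabla f|^2=(\partial_rf)^2+|\nabla_Yf|^2,\qquad\Gamma(v,f)=\partial_rf.
\]
By \eqref{aligned} at $t=0$ we have $\Gamma(v,f)=|\nabla f|$. Hence $\partial_rf\ge0$ and $|\nabla_Yf|=0$. By (C) on $Y$, the function $f$ depends only on $r$. As a function of $r$ it is Sobolev, with derivative $g\ge0$ in $L^2(\gamma)$. This is the representation in (i). If $f$ also attains equality in \eqref{be2}, Lemma \ref{lem:two} gives $f-\int f\dm=\Pi_Kf=cr$, and the formula for $P_tf$ follows.

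Since $g\not\equiv0$, formulas \eqref{alltimes} and \eqref{mehler} give
\[
|\nabla P_tf|(r,y)=e^{-Kt}T_tg(r)>0\qquad\text{a.e., for every }t>0.
\]
So \eqref{aligned} proves (e), with $b=\nabla v$. Then $\div(b)=\Delta v=-Kv$, and (f) and (g) follow from \eqref{v}.\qed

\begin{remark}
Step 1 of Proposition \ref{prop:eigen} works on an $\rcd$ probability space for any $K\in\R$, with spectral integrals in place of the sums. It gives
\[
\E(P_tf)=e^{-2Kt}\big\|P_t|\nabla f|\big\|_{L^2}^2\ge e^{-2Kt}c^2\qquad\text{for all }t>0.
\]
But $\E(P_tf)\to0$ as $t\to\infty$. This recovers the result of \cite[\S 3.1]{Han} that for $K\le0$ only constants attain equality in \eqref{be1} on such a space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry-\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019), 949--1001.

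\bibitem{AGS-M} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AGS-B} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015), 339--404.

\bibitem{AT} L. Ambrosio, D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014), 1179--1234.

\bibitem{BF} J. Bertrand, M. Fathi, \emph{Stability of eigenvalues and observable diameter in ${\rm RCD}(1,\infty)$ spaces}, arXiv:2107.05324.

\bibitem{CF} D. Chafa\"i, M. Fathi, \emph{On cutoff via rigidity for high dimensional curved diffusions}, arXiv:2412.15969.

\bibitem{CZ} X. Cheng, D. Zhou, \emph{Eigenvalues of the drifted Laplacian on complete metric measure spaces}, Commun. Contemp. Math. 19 (2017), 1650001.

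\bibitem{G-S} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{G-N} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada, S. Ohta, \emph{Rigidity for the spectral gap on ${\rm RCD}(K,\infty)$-spaces}, Amer. J. Math. 142 (2020), 1559--1594.

\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015), 1071--1129.

\bibitem{Han} B.-X. Han, \emph{Rigidity of some functional inequalities on RCD spaces}, J. Math. Pures Appl. 145 (2021), 163--203; arXiv:2001.07930.

\bibitem{Li} Z. Li, \emph{On the rigidity of Wasserstein contraction along heat flows}, arXiv:2505.02280.

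\bibitem{LV} J. Lott, C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{Savare} G. Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006), 65--131.

\end{thebibliography}

\end{document}
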